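# A short proof of the correspondence between higher catoids and higher quantales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calk, Malbos, Pous and Struth established a two-out-of-three correspondence between local ω-catoids $C$, ω-quantales $Q$ and convolution ω-quantales $Q^C$. We derive all three implications, and their strong variants, from one identity:
$$T(\vec a\otimes\vec x)=T(\vec a)\otimes T(\vec x).$$
The proof uses no earlier correspondence theorem and verifies no law by expanding convolutions. The support conditions reduce to $Q\neq\{\bot\}$ and $C\ne\emptyset$. We also make explicit a join-preservation property that the original proof uses tacitly, and show that the theorem is false without it.

## 1. Previous results and what is new

The main theorem of Calk, Malbos, Pous and Struth [1, Theorems 8.5, 8.8, 8.10] says that, under suitable support conditions, any two of the following imply the third:

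- $C$ is a local ω-catoid;
- $Q$ is an ω-quantale;
- the convolution algebra $Q^C$ is an ω-quantale.

Their proof imports three earlier correspondence theorems: for quantales [2, 3], for interchange laws [3], and for modal quantales [4]. It then treats the remaining axioms by further calculations. Throughout this chain of papers, each kind of axiom has its own argument in each direction, and the converse directions have axiom-dependent support conditions. Later work [5] adds Kleene stars to these constructions. I know of no other proof of the theorem.

The proof given here, in Section 3, is self-contained. It simplifies the earlier one in two ways.

1. One transfer lemma (Lemma 2) handles all the laws in all three directions. It replaces both the imported theorems and the convolution calculations.
2. One observation (Lemma 4) supplies all the support conditions.

The only other ingredient is an elementary comparison of two lists of axioms (Lemma 3). Its content is essentially known from [4] and [1, Proposition 6.13, Corollary 11.1], and we prove it in full.

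Sections 4 and 5 are not needed for the main proof. They examine the hypotheses and extend the argument to the $(\omega,p)$-structures of [1].

**Credit for ideas.** Passing between relations and operators on powersets goes back to Jónsson and Tarski [6]. That linear equations lift to powersets is due to Gautam [7]; Remark 11.2 of [1] notes that his result does not directly cover multioperations or convolution algebras. Harding, Walker and Walker [8] prove a transfer theorem for values in a complete Heyting algebra. Particular terms are evaluated on point masses in [1, 3, 4] to obtain converse implications. Our symbol $\otimes$ comes from viewing $Q^C$ as the tensor product of the sup-lattices $Q$ and $\mathcal PC$ [9]. None of these results is assumed below.

## 2. Definitions and statement

Indices $i,j$ range over the natural numbers, and $\varphi,\psi$ range over the letters $s,t$. We omit the index in formulas that involve only one dimension. We write $s_i,t_i$ also for the operations called $\mathit{dom}_i,\mathit{cod}_i$ in [1], so that all our structures have the same signature.

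### Quantales

An *algebra* is a complete lattice $Q$ equipped, for each $i$, with a product $\cdot_i$ that preserves all joins in each argument, an element $1_i$, and arbitrary maps $s_i,t_i:Q\to Q$. It is an *ω-quantale* if

- **(Q0)** each $\varphi_i$ preserves $\bot$ and binary joins,

and the following *laws* hold, the first six in every dimension:

- **(Q1)** $(ab)c=a(bc)$.
- **(Q2)** $1a=a=a1$.
- **(Q3)** $a\le s(a)\,a$ and $a\le a\,t(a)$.
- **(Q4)** $\varphi a\le 1$.
- **(Q5)** $s(a\,s(b))=s(ab)$ and $t(t(a)\,b)=t(ab)$.
- **(Q6)** $tsa=sa$ and $sta=ta$.
- **(Q7)** $\varphi_i(a\cdot_j b)\le\varphi_i a\cdot_j\varphi_i b$ for $i\ne j$.
- **(Q8)** $(a\cdot_j b)\cdot_i(c\cdot_j d)\le(a\cdot_i c)\cdot_j(b\cdot_i d)$ for $i<j$.
- **(Q9)** $\varphi_j\psi_i a=\psi_i a$ for $i<j$.

It is *strong* if (Q7) is an equality whenever $i>j$.

Note that (Q6) gives $ss=sts=ts=s$. Only the case $s_js_i=s_i$ of (Q9) is listed in [1]. The other cases follow from it, because $\psi_i=s_i\psi_i=s_js_i\psi_i$ and $\varphi_js_j=s_j$.

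### Catoids

A *frame* is a set $C$ with arbitrary maps $\cdot_i:C\times C\to\mathcal PC$ and $s_i,t_i:C\to C$, and arbitrary subsets $E_i\subseteq C$. Its powerset $\mathcal PC$ is an algebra under
$$A\cdot_iB=\bigcup_{x\in A,\ y\in B}x\cdot_iy,\qquad 1_i=E_i,\qquad \varphi_iA=\{\varphi_ix:x\in A\}.$$
We identify $x$ with $\{x\}$. We say that $C$ *satisfies* a law if the law holds in $\mathcal PC$ whenever its variables are singletons.

A frame is a *local ω-catoid* if it satisfies (Q1), (Q7), (Q8), (Q9) and the following, the first three in every dimension:

- **(C1)** $s(x)\,x=\{x\}=x\,t(x)$.
- **(C2)** $xy\ne\emptyset$ if and only if $tx=sy$.
- **(C3)** $E=\{x:sx=x\}$.
- **(C4)** $\varphi_i\psi_j=\psi_j\varphi_i$ for $i<j$.

It is *strong* if it satisfies (Q7) with equality for $i>j$. These are the definitions of [1, Section 6], where (C3) serves to define the set of units.

### Convolution

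For a frame $C$ and an algebra $Q$, order $Q^C$ pointwise. For $a\in Q$ and $A\subseteq C$, let $a\otimes A\in Q^C$ have value $a$ on $A$ and $\bot$ elsewhere. As in [1, Section 8], put
$$(f\cdot_ig)(z)=\bigvee_{x,y:\ z\in x\cdot_iy}f(x)\cdot_ig(y),\qquad(\varphi_if)(z)=\bigvee_{x:\ \varphi_ix=z}\varphi_i(f(x)),$$
and take $1_i\otimes E_i$ as the $i$-th constant. Joins commute with joins, so $Q^C$ is an algebra. For the same reason, if $\varphi_i$ preserves joins over some index set in $Q$, then it does so in $Q^C$.

We need to name one property:

- **(J)** The maps $s_i,t_i$ of $Q$ preserve joins of families indexed by $C$.

It follows from (Q0) if $C$ or $Q$ is finite. The proof of [1, Theorem 8.5] uses it without comment when it moves $\mathit{dom}_j$ through the join defining a convolution. Section 4.1 shows that it cannot be omitted.

**Theorem 1.** *Let $C$ be a frame and $Q$ an algebra.*

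**(a)** *If $C$ is a local ω-catoid and $Q$ is an ω-quantale with (J), then $Q^C$ is an ω-quantale.*

**(b)** *If $Q\ne\{\bot\}$ and both $Q$ and $Q^C$ are ω-quantales, then $C$ is a local ω-catoid.*

**(c)** *If $C$ is a nonempty local ω-catoid and $Q^C$ is an ω-quantale, then $Q$ is an ω-quantale.*

*In each part, if the two given structures are strong, so is the third.*

The support conditions of [1] imply the nontriviality conditions in (b) and (c). The latter cannot be dropped, since without them $Q^C$ has one element whatever the remaining structure is.

## 3. The proof

A *term* is built from variables using the symbols $\cdot_i,1_i,s_i,t_i$. Call an inequality $L\le R$ *left-linear* if each of its variables occurs exactly once in $L$. Read each equation as two inequalities. Then, by inspection, **all the laws are left-linear**, including the strong ones. The only repeated variable occurs in (Q3), on the right-hand side.

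**Lemma 2 (transfer).** *Let $C$ be a frame, $Q$ an algebra with (Q0), and $L\le R$ an inequality in $n$ variables.*

**(a)** *If it is left-linear, (J) holds, and both $Q$ and $C$ satisfy it, then $Q^C$ satisfies it.*

**(b)** *If $Q^C$ satisfies it and $L(\vec a)\ne\bot$ for some $\vec a\in Q^n$, then $C$ satisfies it.*

**(c)** *If $Q^C$ satisfies it and $L(\vec x)\ne\emptyset$ for some $\vec x\in C^n$, then $Q$ satisfies it.*

*Proof.* The operations of $Q$ preserve $\bot$ in each argument, so the definitions give
$$(a\otimes A)\cdot_i(b\otimes B)=(a\cdot_ib)\otimes(A\cdot_iB),\qquad\varphi_i(a\otimes A)=\varphi_ia\otimes\varphi_iA.$$
The constants of $Q^C$ are $1_i\otimes E_i$. Thus $\otimes:Q\times\mathcal PC\to Q^C$ commutes with every operation symbol, and hence with every term $T$:
$$T(a_1\otimes x_1,\dots,a_n\otimes x_n)=T(\vec a)\otimes T(\vec x).$$
So the instance of $L\le R$ at the point masses $a_k\otimes x_k$ reads
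$$L(\vec a)\otimes L(\vec x)\ \le\ R(\vec a)\otimes R(\vec x).\tag{$*$}$$

(a) The hypotheses give $(*)$ for all $\vec a,\vec x$. Every $f\in Q^C$ equals $\bigvee_{x\in C}f(x)\otimes x$. The operations of $Q^C$ are monotone and preserve $C$-indexed joins in each argument. Hence $R$ is monotone, and $L$ preserves these joins in each variable, since that variable occurs once. Therefore
$$L(\vec f)=\bigvee_{\vec x\in C^n}L\big((f_k(x_k)\otimes x_k)_k\big)\le\bigvee_{\vec x\in C^n}R\big((f_k(x_k)\otimes x_k)_k\big)\le R(\vec f).$$

(b) Fix $\vec a$ with $L(\vec a)\ne\bot$. For any $\vec x$, the left side of $(*)$ differs from $\bot$ at every point of $L(\vec x)$. So $L(\vec x)\subseteq R(\vec x)$.

(c) Fix $\vec x$ and $z\in L(\vec x)$. For any $\vec a$, evaluating $(*)$ at $z$ gives $L(\vec a)\le R(\vec a)$. ∎

**Lemma 3.** *A frame is a local ω-catoid if and only if it satisfies (Q1)–(Q9).*

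*Proof.* Assume the shared axioms (Q1), (Q7), (Q8), (Q9). We show that (C1)–(C4) are equivalent to (Q2)–(Q6). Where a statement has a mirror image, obtained by reversing products and exchanging $s$ and $t$, we prove only one of the two.

*Assume (C1)–(C4).* Then (C1) gives (Q3), and applying (C2) to the products in (C1) gives (Q6). Hence $ss=s$ and $st=t$, which gives (Q4) by (C3).

Every $u\in E$ has $su=u$ and $tu=tsu=u$. So by (C2), $ux\ne\emptyset$ forces $u=sx$. Thus $Ex=s(x)x=\{x\}$, which is (Q2).

For (Q5), let $z\in xy=s(x)(xy)$. Then $z\in s(x)w$ for some $w$, and $w=z$ by (Q2). So (C2) gives $sz=tsx=sx$. Consequently
$$s(xy)=\{sx\}\ \text{ if }tx=sy,\qquad s(xy)=\emptyset\ \text{ otherwise.}\tag{$**$}$$
This is unchanged when $y$ is replaced by $sy$, which proves (Q5).

*Assume (Q2)–(Q6).* Then $\{x\}\subseteq s(x)x\subseteq Ex=\{x\}$, which is (C1). Fixed points of $s$ lie in $E$ by (Q4). Conversely, $u\in E$ gives $u\in s(u)u\subseteq s(u)E=\{su\}$. This proves (C3).

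A set is empty exactly when its image is, so (Q5) gives
$$xy\ne\emptyset\iff x\,s(y)\ne\emptyset\iff t(x)\,s(y)\ne\emptyset.$$
If $tx=sy$, the middle set is $\{x\}$ by (C1). Conversely, the last set lies in $\{tx\}\cap\{sy\}$ by (Q2) and (Q4), so it is nonempty only if $tx=sy$. This proves (C2).

Finally, let $i<j$ and apply $\psi_j$ to $x\in s_ix\cdot_ix$. By (Q7) and (Q9), we get $\psi_jx\in s_ix\cdot_i\psi_jx$. Now (C2), (Q6) and (Q9) give
$$s_i\psi_jx=t_is_ix=s_ix=\psi_js_ix,$$
which is (C4). ∎

**Lemma 4.** *No term is identically $\bot$ on an ω-quantale $Q\ne\{\bot\}$. No term is identically $\emptyset$ on the elements of a nonempty local ω-catoid.*

*Proof.* Take $a\ne\bot$ in $Q$ and put $e=s_0a$. Then $e\ne\bot$ by (Q3). By (Q6) and (Q9), and then by (Q4) and (Q3), we have for every $i$
$$\varphi_ie=e,\qquad e\le1_i,\qquad e\le e\cdot_ie.$$
The operations are monotone, so induction gives $e\le T(e,\dots,e)$ for every term $T$.

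For a catoid, take $a$ to be any element and argue in $\mathcal PC$. The laws are applied only to singletons, as Lemma 3 permits. ∎

**Proof of Theorem 1.**

(a) The algebra $Q^C$ inherits (Q0) from $Q$. By Lemma 3, $C$ satisfies the laws. By Lemma 2(a), so does $Q^C$.

(b) By Lemmas 4 and 2(b), $C$ satisfies the laws. Apply Lemma 3.

(c) Pick $x\in C$. Evaluating the equation $\varphi_i\bot=\bot$ of $Q^C$ at $\varphi_ix$ gives $\varphi_i\bot=\bot$ in $Q$. Evaluating
$$\varphi_i\big((a\vee b)\otimes x\big)=\varphi_i(a\otimes x)\vee\varphi_i(b\otimes x)$$
at the same point then gives $\varphi_i(a\vee b)=\varphi_ia\vee\varphi_ib$. So $Q$ has (Q0). By Lemmas 4 and 2(c), it satisfies the laws.

Being strong amounts to further left-linear laws, the same ones for catoids and quantales. They transfer in the same way. ∎

The proof is unchanged if the indices are restricted to $i<m$ for a finite $m\ge1$.

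## 4. The hypotheses

### 4.1 Property (J) cannot be omitted

Regard an abelian group $G$ as a frame by putting $x\cdot_iy=\{x+y\}$, $s_ix=t_ix=0$ and $E_i=\{0\}$ for all $i$. This is a strong local ω-catoid: (Q8) follows from commutativity, and the other axioms are immediate.

**Proposition 5.** *If $Q$ and $Q^G$ are ω-quantales, then (J) holds for $C=G$.*

*Proof.* Fix a dimension and $f\in Q^G$. Put $a=\bigvee_xf(x)$ and $q=\bigvee_xs(f(x))$. Monotonicity gives $q\le sa$. Since $sf=q\otimes0$ and $ssf=sf$, we have $sq=q$. By (Q3), $a\le qa$. Hence
$$sa\le s(qa)=s(q\,s(a))\le sq=q.$$
The case of $t$ is symmetric. ∎

There are abelian groups of every nonzero cardinality. So (J) is exactly the condition on $Q$ under which Theorem 1(a) holds for all catoids of a given size.

**Example 6.** Let $Q$ be the chain $0<1<2<\dots<\infty<\top$, with all products equal to $\min$ and all units equal to $\top$. Let every $s_i$ and $t_i$ be the map $h$ that sends $\infty$ to $\top$ and fixes everything else. Then $h$ is idempotent, satisfies $a\le ha$, and preserves $0$, binary minima and binary maxima. So $Q$ is a strong ω-quantale.

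For $f\in Q^{\mathbb Z}$ given by $f(k)=|k|$, however,
$$sf=\infty\otimes0\ \ne\ \top\otimes0=ssf.$$
Thus $Q^{\mathbb Z}$, with the operations defined in [1], is not an ω-quantale.

Domain operations do preserve arbitrary joins as maps into the lattice of domain elements [10, Lemma 5.2]. Joins in that lattice can differ from the joins of $Q$, which are the ones used in the convolution formulas.

### 4.2 Sources, targets and units need not be given

In [1], part (b) is phrased as saying that a set $X$ "can be equipped with" a local ω-catoid structure. Every set carries a discrete such structure, so the content lies in the connection with the operations of $Q^X$. The proof in [1] takes those operations to be given by the convolution formulas, as we did. In fact, this is needed only for the products.

**Proposition 7.** *Let $Q\ne\{\bot\}$ be an ω-quantale and $X$ a set with multioperations $\cdot_i$. Suppose the convolution products on $Q^X$ form an ω-quantale together with some elements $1'_i$ and maps $s'_i,t'_i$. Then the $\cdot_i$ extend to a local ω-catoid structure on $X$, which is strong if $Q^X$ is.*

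*Proof.* Take $e$ as in Lemma 4. Let $F\subseteq Q^X$ consist of the functions whose values are all either $\bot$ or $\ge e$. Write $|f|=\{x:f(x)\ne\bot\}$. Since $e\le e\cdot_ie$, the set $F$ is closed under products, and $f\mapsto|f|$ preserves products on $F$. This map is monotone and sends $e\otimes x$ to $\{x\}$. In particular, the multioperations are associative.

We define a frame on $X$ and show that $F$ is closed under the remaining operations and that $f\mapsto|f|$ preserves them. Then $X$ satisfies all the laws, and Lemma 3 applies.

Fix a dimension and put $E=|1'|$. Multiplying $1\otimes x$ by $1'$ gives $Ex=\{x\}=xE$. Hence $uv\subseteq\{u\}\cap\{v\}$ for $u,v\in E$. If $ux$ and $vx$ are both nonempty, then $(uv)x=u(vx)=\{x\}$, so $u=v$. Let $sx$ be the unique $u\in E$ with $ux\ne\emptyset$. Then $s$ fixes $E$ pointwise.

For $u\in E$, we have $(1\otimes u)f\ne\bot$ exactly when $u\in s|f|$. By (Q0), (Q3) and (Q5) in $Q^X$, this condition is unchanged when $f$ is replaced by $s'f$. Since $|s'f|\subseteq E$, it follows that $|s'f|=s|f|$.

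If $f\in F$ and $x\in|f|$, then (Q3) and monotonicity give $e\otimes x\le(s'f)(e\otimes x)$. Evaluating at $x$ gives
$$e\le(s'f)(sx)\cdot e\le(s'f)(sx).$$
So $s'f\in F$. Also $1'\in F$, because $1'\ge s'(e\otimes u)$ for every $u\in E$. The map $t$ is treated symmetrically. ∎

## 5. The $(\omega,p)$-correspondence

Fix $p<\omega$. For each $i\ge p$, add a unary operation $(-)^{\circ_i}$ to algebras and frames. Extend it to $\mathcal PC$ and $Q^C$ by the same formulas as $s_i$. It carries the index $i+1$ in [1].

An *$(\omega,p)$-quantale* is an ω-quantale in which, in each dimension $i\ge p$, the operation $\circ$ preserves all joins and satisfies:

- **(D1)** $a^{\circ\circ}=a$ and $(ab)^\circ=b^\circ a^\circ$.
- **(D2)** $ab\wedge c\le(a\wedge cb^\circ)\,b$.
- **(D3)** $s_{i+1}((s_{i+1}a)^\circ)=(s_{i+1}a)^\circ$.

A *local $(\omega,p)$-catoid* is a local ω-catoid that satisfies, in each dimension $i\ge p$, both (D3) and

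- **(G)** $xx^\circ=\{sx\}$ and $x^\circ x=\{tx\}$.

**Theorem 8.** *Theorem 1 holds with $(\omega,p)$ in place of ω, provided that in (a) binary meets of $Q$ distribute over all joins, and in (b) points are functional, meaning that $x^\circ x\subseteq E$ in each dimension $i\ge p$.*

This is the correspondence of [1, Section 10 and Figure 2]. Distributivity is assumed there too. Functionality is used in the proof of [1, Theorem 9.3] and stated in [1, Corollary 10.2]. We show below that it is needed.

*Proof.* Allow $\circ$ and $\wedge$ in terms. The laws (D1)–(D3) are left-linear. Preservation of joins by $\circ$ passes between $Q$ and $Q^C$ just as (Q0) did. It remains to extend the three lemmas.

*Lemma 2.* The operation $\circ$ is treated like $s_i$. For meets, we have
$$(a\otimes A)\wedge(b\otimes B)=(a\wedge b)\otimes(A\cap B).$$
Distributivity supplies the join preservation needed in part (a).

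*Lemma 3.* We show that, in a local ω-catoid, (G) is equivalent to (D1), (D2) and functionality.

Assume (G), so that functionality is immediate. If $z\in xy$, then $zy^\circ\subseteq x\,s(y)\subseteq\{x\}$. This set is nonempty, since $tz=ty=s(y^\circ)$. Together with the mirror argument, this gives
$$z\in xy\ \Longrightarrow\ x\in zy^\circ\ \text{ and }\ y\in x^\circ z.$$
This rule gives (D2) on singletons. Applied to $sx\in xx^\circ$, it gives $x\in s(x)x^{\circ\circ}$, so $x^{\circ\circ}=x$. Applied three times, it gives
$$z\in xy\ \Rightarrow\ x\in zy^\circ\ \Rightarrow\ y^\circ\in z^\circ x\ \Rightarrow\ z^\circ\in y^\circ x^\circ.$$
The reverse implication follows because $\circ$ is an involution. So (D1) holds.

Conversely, (D2) at $(sx,x,x)$ gives $sx\in xx^\circ$. Each $z\in xx^\circ=x^{\circ\circ}x^\circ$ lies in $E$ by functionality, so $z=sz=sx$ by $(**)$. Thus $xx^\circ=\{sx\}$. Then $s(x^\circ)=tx$ by (C2), and $x^\circ x=x^\circ x^{\circ\circ}=\{tx\}$.

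*Lemma 4.* We have $e\wedge e=e$, so it suffices to show $e\le e^\circ$. In a quantale, (D2) gives $e=1e\wedge1\le(1\wedge e^\circ)e\le e^\circ$. In a catoid, (G) and (Q2) give $\{e\}=ee^\circ\subseteq\{e^\circ\}$.

The proof of Theorem 1 now applies. ∎

To see that functionality is needed, take $C=\{1,x\}$. In dimension $0$, let $1$ be the only unit and put $xx=\{1,x\}$. For $i\ge1$, put $s_i=t_i=\mathrm{id}$ and $y\cdot_iz=\{y\}\cap\{z\}$. Let every $\circ_i$ be the identity.

This is a local ω-catoid. In dimension $0$, the algebra $2^C$ is isomorphic to the algebra of the empty, equality, inequality and universal relations on a three-element set, so it satisfies (D1) and (D2). In higher dimensions its product is intersection, and (D3) is trivial throughout. Hence both $2$ and $2^C$ are $(\omega,0)$-quantales. But no $y$ satisfies $x\cdot_0y=\{1\}$, so (G) fails for every choice of inversion.
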